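\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title[Higher order concentration and $U$-statistics]
{Higher Order Concentration via Comparison with $U$-Statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the remainder of order $d$ in the Hoeffding decomposition of any
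function of independent random variables is dominated in $L^p$ by a degenerate
$U$-statistic built from its $d$-th order differences. The constant is of order
$d\log d$, uniformly over $p\in[1,\infty]$, the dimension and the distributions,
and it cannot be of smaller order than $d/\log\log d$. As a consequence, the
remainder of a function with bounded $d$-th order differences is dominated by a
Rademacher chaos, with no assumptions on the differences of lower order. We also
obtain the optimal form of the higher order concentration theorem of Bobkov,
G\"otze and Sambale.
\end{abstract}

\maketitle

\section{Introduction}

This article deals with the fluctuations of a function $f$ of independent random
variables around the first $d$ terms of its Hoeffding decomposition. We prove that
the differences of $f$ of order $d$ alone control all moments of these
fluctuations. The loss in this comparison does not depend on the distributions,
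on the number of variables, or on the order of the moment.

For $d=1$, the subject goes back to the Efron--Stein inequality and its moment
versions by Boucheron, Bousquet, Lugosi and Massart \cite{BBLM}. By iterating the
latter, Bobkov, G\"otze and Sambale \cite{BGS} derived exponential bounds from the
Hilbert--Schmidt norms of the differences of orders $1,\ldots,d$. G\"otze, Sambale
and Sinulis \cite{GSS} then replaced these norms by operator norms. Both results
need assumptions at every order up to $d$, and both may miss the true size of the
fluctuations even for quadratic polynomials.

For functions of a special form, much finer results are available. Lata{\l}a found
two-sided moment estimates for sums \cite{L1} and for Gaussian chaos \cite{L2}.
Following Adamczak and Lata{\l}a \cite{AL}, Meller \cite{Me} recently obtained such
estimates for chaos of any order in symmetric variables with regular moment growth,
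including random signs. Degenerate $U$-statistics were treated by Gin\'e,
Lata{\l}a and Zinn \cite{GLZ} and by Adamczak \cite{A}. For smooth functions and
measures satisfying Sobolev-type inequalities, Adamczak and Wolff \cite{AW} reduced
higher order concentration to Gaussian chaos. Our aim is a reduction of this kind
for arbitrary functions on arbitrary product spaces.

Throughout, $C$ and $c$ denote positive absolute constants which may change from
line to line.

\subsection{Efron--Stein inequalities in $L^p$}

Let $X=(X_1,\ldots,X_n)$ have independent components with values in arbitrary
measurable spaces, and let $X'$, $X''$ be independent copies of $X$. For $f=f(X)$,
write $\E_i$ for integration in $X_i$ and put $\D_i=Id-\E_i$. Let $T_i'$ and $T_i''$
be the operators which replace $X_i$ by $X_i'$ and $X_i''$, respectively. For
$I\subset[n]=\{1,\ldots,n\}$, we denote by $\E_I$, $\D_I$, $T_I'$ the products of
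these operators over $i\in I$, and we set
$$
\partial_I=\prod_{i\in I}(T_i'-T_i'').
$$
The Hoeffding decomposition of $f$ is $f=\sum_{k=0}^n f_k$, where
$f_k=\sum_{|S|=k}f_S$ and $f_S=\D_S\E_{S^c}f$. For $1\le d\le n$, its remainder of
order $d$ is
$$
R_df=f-f_0-f_1-\ldots-f_{d-1}.
$$
We compare it with
\begin{equation}\label{VU}
V_df=\sum_{|I|=d}T_I'\D_If\qquad\text{and}\qquad U_df=\sum_{|I|=d}\partial_If .
\end{equation}
Conditionally on $X$, these are completely degenerate (generalized) $U$-statistics
of order $d$, in the variables $X_i'$ and $(X_i',X_i'')$ respectively. Since
$V_df=\E(U_df\,|\,X,X')$, we have $\|V_df\|_p\le\|U_df\|_p$. Our main result is the
following.

\begin{theorem}\label{main}
For all $1\le d\le n$, $1\le p\le\infty$ and $f\in L^p$,
\begin{align}
\|R_df\|_p&\le C\,d^2\,\|V_df\|_p,\label{mainV}\\
\|R_df\|_p&\le C\,d\log(2d)\,\|U_df\|_p.\label{mainU}
\end{align}
\end{theorem}

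In \eqref{mainV} one may take $C=400$. If $f=f_d$, then $V_df=f(X')$, so the two
norms in \eqref{mainV} coincide, whatever $p$ and the distributions are. Moreover,
$\|V_df\|_2^2=\sum_{|I|=d}\E(\D_If)^2$. Up to the constant, the case $p=2$ is
therefore the higher order Efron--Stein inequality of \cite{BGS}. For general $p$,
any moment bound for degenerate $U$-statistics, such as those of \cite{GLZ,A}, may
be applied conditionally on $X$. It then becomes a bound for an arbitrary $f$ with
the same dependence on $p$.

For $d=1$, \eqref{mainV} reads
\begin{equation}\label{first}
\|f-\E f\|_p\le C\,\Big\|\sum_{i=1}^n(T_i'f-\E_if)\Big\|_p .
\end{equation}
On the discrete cube, this is the scalar case of Pisier's inequality \cite{P}.
There, dimension-free constants are due to Talagrand \cite{T} and, for $p=\infty$,
to Wagner \cite{W}, while the constants in \cite{HN,IHV} grow linearly in $p$. See
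\cite{E,G} for the biased cube. We are not aware of an earlier proof of
\eqref{first} with an absolute constant, even on the cube. Hitczenko's decoupling
inequality \cite{H} does have an absolute constant. Applied to the Doob martingale
of $f$, however, it yields a different bound, in which the $i$-th summand of
\eqref{first} is averaged over $X_{i+1},\ldots,X_n$.

It is natural to ask whether the constant can be made independent of $d$ as well.
The answer is negative, and \eqref{mainU} is optimal up to logarithmic factors.

\begin{theorem}\label{lower}
For every sufficiently large $d$, there are independent random variables
$X_1,\ldots,X_n$ with finitely many values, a function $f$ and an exponent
$p\in[2,\infty)$ such that
$$
\|R_df\|_p> \frac{c\,d}{\log\log d}\,\|U_df\|_p .
$$
\end{theorem}

Thus the best constant in \eqref{mainU} is $d^{1+o(1)}$. We do not determine its
logarithmic corrections. For \eqref{mainV}, our results only place the best
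constant between $cd/\log\log d$ and $Cd^2$.

\subsection{Functions with bounded differences}

Let $f$ be bounded. As in \cite{BGS}, put $\h_If=2^{-|I|}\|\partial_If\|_{I,\infty}$,
where the $L^\infty$-norm is taken in $(X_i',X_i'')_{i\in I}$. This is a function of
the $X_j$, $j\notin I$. The hypermatrix $\h^{(k)}f$ has the entries
$\h_{\{i_1,\ldots,i_k\}}f$ for distinct indices, and zero otherwise. We write
$|\cdot|_\HS$ for the Euclidean norm of a hypermatrix and $|\cdot|_\Op$ for its norm
as a multilinear form. Theorem 1.1 of \cite{BGS} states that if $\E f=0$ and
\begin{equation}\label{BGScond}
\E\,|\h^{(k)}f|_\HS^2\le1\quad(1\le k<d),\qquad |\h^{(d)}f|_\HS\le1\ \ \text{a.s.},
\end{equation}
then $\E\exp(c|f|^{2/d})\le2$. By Theorem 1 of \cite{GSS},
\begin{equation}\label{GSS}
\PP(|f-\E f|\ge t)\le2\exp\Big\{-\frac{c}{d^2}\min_{1\le k\le d}(t/a_k)^{2/k}\Big\},
\end{equation}
where $a_k=\E|\h^{(k)}f|_\Op$ for $k<d$ and $a_d=\||\h^{(d)}f|_\Op\|_\infty$.

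Theorem \ref{main} allows us to drop the conditions of lower order and to replace
these norms by an extremal model. Let $\eps_1,\ldots,\eps_n$ be independent random
signs, independent of $X$, and write $\eps_I=\prod_{i\in I}\eps_i$.

\begin{corollary}\label{chaos}
For bounded $f$, $p\ge2$ and $1\le d,k\le n$,
\begin{equation}\label{dom}
\|R_df\|_p\le C^d\,\Big\|\sum_{|I|=d}\h_If(X)\,\eps_I\Big\|_p,\qquad
\|f_k\|_p\le C^k\,\Big\|\sum_{|I|=k}(\E\,\h_If)\,\eps_I\Big\|_p .
\end{equation}
In particular,
\begin{equation}\label{HSbound}
\|R_df\|_p\le(Cp/d)^{d/2}\,\big\||\h^{(d)}f|_\HS\big\|_p .
\end{equation}
\end{corollary}

For every choice of $b_I\ge0$, the function $f=\sum_{|I|=d}b_I\eps_I$ on the cube
has $\h_If=b_I$. Hence, up to the factor $C^d$, \eqref{dom} is the best bound in
terms of these differences. Its right-hand sides may be evaluated, up to constants
depending on the order, by decoupling and Meller's formula \cite{Me}.

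Let us record a simpler consequence. For a hypermatrix $A$ of order $k$ and a
partition $\mathcal J=\{J_1,\ldots,J_l\}$ of $[k]$, let $\|A\|_{\mathcal J}$ be the
norm of $A$ as an $l$-linear form on the Euclidean spaces $\mathbb R^{[n]^{J_1}},
\ldots,\mathbb R^{[n]^{J_l}}$.

\begin{corollary}\label{tails}
Let $f$ be bounded. Put $\sigma_{k,\mathcal J}=\|\E\,\h^{(k)}f\|_{\mathcal J}$ for
$k<d$ and $\sigma_{d,\mathcal J}=\operatorname{ess\,sup}\|\h^{(d)}f\|_{\mathcal J}$.
With some $c_d>0$ depending on $d$ only, for all $t>0$,
\begin{align*}
\PP(|R_df|\ge t)&\le e^2\exp\Big\{-c_d\min_{\mathcal J}
(t/\sigma_{d,\mathcal J})^{2/|\mathcal J|}\Big\},\\
\PP(|f-\E f|\ge t)&\le e^2\exp\Big\{-c_d\min_{1\le k\le d}\min_{\mathcal J}
(t/\sigma_{k,\mathcal J})^{2/|\mathcal J|}\Big\}.
\end{align*}
\end{corollary}

For $d=2$, the first bound is a Hanson--Wright inequality for the error of the
H\'ajek projection of an arbitrary function.

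The conditions of lower order in \eqref{BGScond} and \eqref{GSS} are a real
restriction, even if $f=R_df$. For instance, let $X_i=(X_{ij})_{j\ne i}$ consist of
independent signs, and let $f=\sum_{i<j}X_{ij}X_{ji}$. Then $f=f_2$,
$\h_{\{i\}}f=n-1$ and $\h_{\{i,j\}}f=1$. For any $d$, the results of \cite{BGS,GSS}
only bound $f$ at the scale $n^{3/2}$, whereas \eqref{HSbound} gives the true scale
$n$.

For a fixed $d\ge2$, Corollary \ref{tails} does not contain \eqref{GSS}, since it
involves all partition norms of $\h^{(d)}f$. Under operator norm conditions, a short
separate argument gives the optimal form of the theorem of \cite{BGS}.

\begin{theorem}\label{optimal}
Let $f$ be bounded with $\E f=0$, and assume that $a_1,\ldots,a_d\le1$. This holds in
particular under \eqref{BGScond}. Then
\begin{equation}\label{opt}
\E\exp\Big\{c\,d^2\big((1+|f|)^{1/d}-1\big)^2\Big\}\le2 .
\end{equation}
Conversely, for all $d\ge1$ and $u\ge1$, there is a centered function of random
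signs which satisfies \eqref{BGScond} and
$\PP\{d((1+|f|)^{1/d}-1)\ge u\}\ge e^{-Cu^2}$.
\end{theorem}

So the tails are lognormal for $2\le t\le2^d$, and at most $2\exp(-cd^2t^{2/d})$ for
$t\ge2^d$. In the latter range, the exponent gains a factor $d^2$ over \cite{BGS}
and $d^4$ over \eqref{GSS}.

\subsection{Outline}

Theorem \ref{main} is proved in Section 2. We start from a semigroup representation
and duality, in the spirit of \cite{P,HN,IHV}. The resulting integral diverges at
small times, and the main step is to control this part by the decay of the
$L^q$-norm of the dual function. To this end, we test the $U$-statistic against
product densities, an idea close to \cite{L1}, and extract its linear part by
polynomial inequalities, a device also used in \cite{EI}. Section 3 contains the
construction for Theorem \ref{lower}. The results of Section 1.2 are derived in
Section 4.

\section{Efron--Stein inequalities in $L^p$: Proofs}

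The case $p=\infty$ follows by letting $p\to\infty$, so let $p<\infty$. For fixed
$n$, the operators $R_d$, $V_d$, $U_d$ are bounded in $L^p$, and the functions which
are measurable with respect to a product of finite partitions are dense. Hence we
may assume that each $X_i$ takes finitely many values, all with positive
probability.

For $B\subset[n]$, $k\ge0$, $r\in[0,1]$ and $s\in(0,1)$, introduce
\begin{gather*}
G_B^kf=\sum_{J\subset B,\,|J|=k}\D_J\E_{B\setminus J}f=\sum_{S:\,|S\cap B|=k}f_S,\\
N_rf=\prod_{i=1}^n\big(r\,Id+(1-r)\E_i\big)f=\sum_{k=0}^nr^kf_k,\\
A_sf=\sum_{k=d}^nd\binom kd s^{d-1}(1-s)^{k-d}f_k .
\end{gather*}
The operator $N_r$ is self-adjoint and contracts every $L^q$. Let $B(s)$ be a random
subset of $[n]$ which contains each index independently with probability $s$. We
write $\M$ for the mean over random subsets.

\begin{lemma}\label{rep}
We have
\begin{equation}\label{rep1}
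R_df=\int_0^1A_sf\,ds,\qquad A_sf=\frac ds\,\M\,G^d_{B(s)}f .
\end{equation}
If $s\le1/2$, $r=1-\frac s{2d}$ and $\sigma=1-\frac{1-s}r$, then with some
$\gamma_s\in(0,4]$,
\begin{equation}\label{rep2}
A_sf=\gamma_s\,N_r\,\M\sum_{i\notin B(\sigma)}\D_iG^{d-1}_{B(\sigma)}f .
\end{equation}
\end{lemma}

\begin{proof}
It suffices to take $f=f_S$ with $|S|=k$. All expressions vanish if $k<d$, so let
$k\ge d$. The first identity is the beta integral, and the second holds since
$|S\cap B(s)|$ is binomial. The operator $\sum_{i\notin B}\D_iG_B^{d-1}$ multiplies
$f_S$ by $(k-d+1)\one\{|S\cap B|=d-1\}$. Averaging and applying $N_r$, we get the
multiplier
$$
r^k\,d\binom kd\sigma^{d-1}(1-\sigma)^{k-d+1}
=d\binom kd(r\sigma)^{d-1}(1-s)^{k-d+1}.
$$
As $r\sigma=s(1-\frac1{2d})$, \eqref{rep2} holds with
$\gamma_s=(1-s)^{-1}(1-\frac1{2d})^{1-d}\le4$.
\end{proof}

Integration in $X'_{B^c}$ annihilates the terms of $V_df$ with $I\not\subset B$.
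Therefore $\E(V_df\,|\,X_{B^c},X_B')=T_B'G_B^df$, and
\begin{equation}\label{linear}
\|G_B^df\|_p\le\|V_df\|_p,\qquad \|A_sf\|_p\le\frac ds\,\|V_df\|_p .
\end{equation}
The last bound is not integrable at $s=0$. To improve it, we need two elementary
lemmas. Recall that a polynomial $P$ of degree at most $m$ satisfies
$|P'(0)|\le2m^2\max_{[0,1]}|P|$ (Markov) and $|P'(0)|\le m\max_{[-1,1]}|P|$
(Bernstein). The following weighted versions are of a classical type; the polynomial
$Q$ in the proof is fast decreasing in the sense of \cite{IT}.

\begin{lemma}\label{poly}
Let $P$ be a real polynomial of degree at most $d$.
\begin{enumerate}[(i)]
\item If $|P(t)|\le e^{dt}$ on $[0,1]$, then $|P'(0)|\le9d^2$.
\item If $|P(t)|\le e^{d|t|}$ on $[-1,1]$, then $|P'(0)|\le50\,d\log_2(2d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The polynomial $P(t)(1-t)^d$ is bounded by $1$ on $[0,1]$. Hence
$|P'(0)-dP(0)|\le8d^2$, while $|P(0)|\le1$.

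(ii) For odd $m$, the formula $Q_m(\sin\varphi)=\sin(m\varphi)/(m\sin\varphi)$ defines
an even polynomial of degree $m-1$. It satisfies $Q_m(0)=1$ and
$|Q_m(t)|\le\min(1,1/(m|t|))$ on $[-1,1]$. Put $j_0=\lfloor\log_2d\rfloor$ and
$$
Q=\prod_{j=0}^{j_0}\big(Q_{2^{j+3}+1}\big)^{\lceil2^{-j}d\rceil},
$$
so that $\deg Q\le16d(j_0+1)$. If $2^{-j-1}<|t|\le2^{-j}$ with $0\le j\le j_0$, then
$|Q(t)|\le4^{-2^{-j}d}\le e^{-d|t|}$. If $|t|\le2^{-j_0-1}$, then $|P(t)|\le e$. Thus
$|PQ|\le e$ on $[-1,1]$, and Bernstein's inequality gives
$|P'(0)|=|(PQ)'(0)|\le17e\,d(j_0+1)$.
\end{proof}

\begin{lemma}\label{tilt}
Let $1<q\le2$ and $0\le\theta\le1$. If $u>0$ and $\E u=1$, then
$$
\E\,(1+\theta(u-1))^q\le1+\theta^q\,(\E u^q-1).
$$
\end{lemma}

\begin{proof}
For $v>-1$, Taylor's formula gives
$$
\phi(v):=(1+v)^q-1-qv=q(q-1)\,v^2\int_0^1(1-t)(1+tv)^{q-2}\,dt .
$$
Since $1+t\theta v\ge\theta(1+tv)$ and $q\le2$, we have
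$\phi(\theta v)\le\theta^q\phi(v)$. Take $v=u-1$ and integrate.
\end{proof}

For $p\ge2$, let $q=p/(p-1)$. For $g>0$, put
$$
\mathcal I(g)=\sum_{i=1}^n\E\big[g^q-(\E_ig)^q\big].
$$
This functional is familiar from the tensorization arguments of \cite{LO,BBLM}. The
following estimate is the key step.

\begin{proposition}\label{key}
Let $p\ge2$, $g>0$ and $B\subset[n]$. Then
$$
\Big|\sum_{i\notin B}\E\big[g\,\D_iG_B^{d-1}f\big]\Big|
\le\Lambda\,\Big(\|g\|_q^q+\frac2d\,\mathcal I(g)\Big)^{1/q},
$$
where $\Lambda=\min\{11d^2\,\|V_df\|_p,\ 52\,d\log_2(2d)\,\|U_df\|_p\}$.
\end{proposition}

\begin{proof}
Below, $i$ runs over $B^c$, and $K$ over the subsets of $B^c$ with $|K|\le d$. We
write $\E'$ and $\E''$ for integration in $X'$ and $X''$. Put
$$
\Psi=\sum_KT_K'\D_KG_B^{d-|K|}f,\qquad\widetilde\Psi=\sum_K\partial_KG_B^{d-|K|}f,
$$
so that $\Psi=\E''\widetilde\Psi$. If $I=J\cup K$ with $J\subset B$, then integrating
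$\partial_If$ in $X_B$ and $X_B''$ gives $T_B'\partial_K\D_J\E_{B\setminus J}f$. Hence
$T_B'\widetilde\Psi$ is a conditional expectation of $U_df$, and likewise $T_B'\Psi$ is
one of $V_df$. As $\Psi$ and $\widetilde\Psi$ do not involve $X_B'$, it follows that
\begin{equation}\label{Psi}
\|\Psi\|_p\le\|V_df\|_p,\qquad\|\Psi\|_p\le\|\widetilde\Psi\|_p\le\|U_df\|_p .
\end{equation}

Now introduce
$$
\psi_i=T_i'\D_iG_B^{d-1}f,\qquad m_i=\E_ig,\qquad u_i=\frac{T_i'g}{m_i},\qquad
\tau_i=\E'u_i^q-1\ge0 .
$$
None of these depends on $X_i$. Given $X$, both $\psi_i$ and $u_i$ are functions of
$X_i'$, with $\E'\psi_i=0$ and $\E'u_i=1$. Furthermore,
$$
\E_ig^q=m_i^q(1+\tau_i),\qquad\sum_i\E[m_i^q\tau_i]\le\mathcal I(g).
$$
The sum to be estimated equals $\sum_i\E[m_iu_i\psi_i]$. We write it as
$\Sigma_1+\Sigma_2$, inserting the indicators of $\{\tau_i>1\}$ and $\{\tau_i\le1\}$,
respectively.

\emph{The sum $\Sigma_1$.} Given $X$, the $\psi_i$ are the first order Hoeffding
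components of $\Psi$. The map which sends a function to the family of these
components has norm at most $1$ from $L^2$ to $\ell^2(L^2)$, and at most $2$ from
$L^\infty$ to $\ell^\infty(L^\infty)$. By the Riesz--Thorin theorem,
$\sum_i\E|\psi_i|^p\le2^p\|\Psi\|_p^p$. On $\{\tau_i>1\}$ we have
$\E'(m_iu_i)^q\le2m_i^q\tau_i$. So, by H\"older's inequality,
\begin{equation}\label{S1}
|\Sigma_1|\le2\,\|\Psi\|_p\,(2\mathcal I(g))^{1/q}
\le2d\,\|\Psi\|_p\Big(\frac2d\,\mathcal I(g)\Big)^{1/q}.
\end{equation}

\emph{The sum $\Sigma_2$.} Put $\varphi_i=(u_i-1)\one\{\tau_i\le1\}$. Since
$\E'\psi_i=0$ and $\varphi_i\psi_i$ does not depend on $X_i$,
$$
\Sigma_2=\sum_i\E[m_i\varphi_i\psi_i]=\E\Big[g\sum_i\E'(\varphi_i\psi_i)\Big].
$$
Fix $X$ and consider
$$
P(\theta)=\E'\Big[\Psi\prod_i(1+\theta\varphi_i)\Big]
=\sum_K\theta^{|K|}\,\E'\Big[\big(T_K'\D_KG_B^{d-|K|}f\big)\prod_{i\in K}\varphi_i\Big].
$$
The second equality holds because the $\varphi_i$ are centered and the $K$-th term of
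$\Psi$ is centered in each $X_i'$, $i\in K$. Thus $\deg P\le d$ and
$\Sigma_2=\E[g\,P'(0)]$. Let $\varphi_i''$ be $\varphi_i$ with $X_i'$ replaced by
$X_i''$. Interchanging $X'$ and $X''$ multiplies $\partial_K$ by $(-1)^{|K|}$, and so
$$
P(\theta)=\E'\E''\Big[\widetilde\Psi\prod_i(1+\theta\varphi_i)\Big],\qquad
P(-\theta)=\E'\E''\Big[\widetilde\Psi\prod_i(1+\theta\varphi_i'')\Big].
$$
Put $L=(\E'|\Psi|^p)^{1/p}$, $\widetilde L=(\E'\E''|\widetilde\Psi|^p)^{1/p}$ and
$\tau=\sum_i\tau_i\one\{\tau_i\le1\}$. By H\"older's inequality, independence and
Lemma \ref{tilt},
$$
|P(\theta)|\le L\,e^{\theta^q\tau},\qquad|P(\pm\theta)|\le\widetilde L\,e^{\theta^q\tau}
\qquad(0\le\theta\le1).
$$
Let $a=(1+\tau/d)^{1/q}\ge1$. Then $(t/a)^q\tau\le dt$ for $t\in[0,1]$. Lemma
\ref{poly}, applied to $t\mapsto P(t/a)$, yields
$$
|P'(0)|\le a\min\{9d^2L,\ 50\,d\log_2(2d)\,\widetilde L\}.
$$
Finally, $\E_ig^q\le2m_i^q$ on $\{\tau_i\le1\}$, which implies
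$$
\E(ga)^q=\|g\|_q^q+\frac1d\sum_i\E\big[g^q\tau_i\one\{\tau_i\le1\}\big]
\le\|g\|_q^q+\frac2d\,\mathcal I(g).
$$
Another application of H\"older's inequality bounds $\Sigma_2$. Together with
\eqref{Psi} and \eqref{S1}, this proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $p\ge2$]
Let $h\ge0$ with $0<\|h\|_q\le1$, and put $g_r=N_rh$, which is positive for $r<1$. We
have $r\frac d{dr}g_r=\sum_i\D_ig_r$. By concavity,
$\E_ig_r^{q-1}\le(\E_ig_r)^{q-1}$, and therefore
$$
\frac d{dr}\,\E g_r^q=\frac qr\sum_{i=1}^n\E\big[g_r^q-g_r^{q-1}\E_ig_r\big]
\ge\mathcal I(g_r).
$$
Consequently, $\int_0^1\mathcal I(g_r)\,dr\le1$. By \eqref{rep2} and Proposition
\ref{key}, and since $x^{1/q}\le x$ for $x\ge1$,
$$
\int_0^{1/2}|\E[h\,A_sf]|\,ds
\le4\Lambda\int_0^{1/2}\Big(1+\frac2d\,\mathcal I(g_{1-s/(2d)})\Big)\,ds\le18\Lambda .
$$
By \eqref{linear}, the integral over $[1/2,1]$ is at most $d\,\|V_df\|_p$. Splitting
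an arbitrary $h\in L^q$ into its positive and negative parts, we conclude from
\eqref{rep1} that
$$
\|R_df\|_p\le36\Lambda+2d\,\|V_df\|_p .
$$
This implies both \eqref{mainV} and \eqref{mainU}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $1\le p\le2$]
Given $s\in(0,1)$, put $m=\lfloor1/s\rfloor\ge1/(2s)$. Let $B_1,\ldots,B_m$ be
disjoint random sets, each distributed as $B(s)$. Fix them for the moment and put
$Y_j=\E(V_df\,|\,X,X'_{B_j})$. Then $\|G^d_{B_j}f\|_p\le\|Y_j\|_p$.

Retain each $B_j$ independently with probability $\theta$, take the conditional
expectation of $V_df$ given $X$ and the retained blocks of $X'$, and average. The
result is
$$
P(\theta)=\sum_{I\subset B_1\cup\ldots\cup B_m,\ |I|=d}\theta^{\nu(I)}\,T_I'\D_If,
$$
where $\nu(I)\in\{1,\ldots,d\}$ counts the blocks met by $I$. Thus
$\|P(\theta)\|_p\le\|V_df\|_p$ on $[0,1]$, and $P'(0)=\sum_jY_j$. Markov's inequality,
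applied after a norming functional, gives $\|\sum_jY_j\|_p\le2d^2\|V_df\|_p$.

Given $X$, the $Y_j$ are independent and centered. By the reverse Minkowski
inequality in $L^{p/2}$, Khinchine's inequality and symmetrization,
$$
\Big(\sum_j\|Y_j\|_p^2\Big)^{1/2}\le\Big\|\Big(\sum_jY_j^2\Big)^{1/2}\Big\|_p
\le2\sqrt2\,\Big\|\sum_jY_j\Big\|_p\le4\sqrt2\,d^2\,\|V_df\|_p .
$$
Averaging over $j$ and over the sets, we get
$\M\|G^d_{B(s)}f\|_p\le8d^2\sqrt s\,\|V_df\|_p$. Hence, by \eqref{rep1} and
\eqref{linear},
$$
\|R_df\|_p\le d\,\|V_df\|_p\int_0^1\min(1,8d^2\sqrt s)\,\frac{ds}s
=2d\,\big(1+\log(8d^2)\big)\,\|V_df\|_p ,
$$
which again implies both inequalities.
\end{proof}

\section{Growth of the constants: Proofs}

The example for Theorem \ref{lower} is a polynomial in indicators of rare events,
each depending on a whole block of coordinates. The norms of $R_df$ and $U_df$ will
turn into Poisson probabilities. The second of these requires a weighted sum to be
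exactly equal to $d$, and we first choose the block sizes so that this is unlikely.

\begin{lemma}\label{poisson}
For all sufficiently large $d$, there are positive integers $w_0,\ldots,w_m$, positive
numbers $\lambda_0,\ldots,\lambda_m$ and a finite set
$\mathcal A\subset\mathbb N_0^{m+1}$ with the following properties.
\begin{enumerate}[(i)]
\item $\sum_tw_t\alpha_t\ge d$ for all $\alpha\in\mathcal A$.
\item If $\pi_t$ are independent Poisson variables with means $\lambda_t$, then
$\PP\{(\pi_t)_t\in\mathcal A\}\ge1/2$.
\item If $\pi_{t,j}$, $0\le t\le m$, $0\le j\le w_t$, are independent Poisson
variables with arbitrary means $\nu_{t,j}\ge0$, then
$$
\PP\Big\{\Big(\sum_j\pi_{t,j}\Big)_t\in\mathcal A,\ \ \sum_{t,j}j\,\pi_{t,j}=d\Big\}
\le\frac{C\log\log d}d .
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R=2^{k_0}$ be the largest power of two not exceeding $d/(4\log\log d)$. Put
$k_{t+1}=\lceil2k_t/3\rceil$, and let $m$ be the first index with $k_m\le30$. For large
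$d$ we have $m\ge1$ and $k_m\ge21$. Since $k_{t+1}\le3k_t/4$ for $t<m$, we get
$m+1\le4\log\log d$, and thus $(m+1)R\le d$. Set
$$
r_t=2^{k_t},\qquad w_t=R/r_t,\qquad\lambda_t=r_t\ \ (t\ge1),\qquad
\lambda_0=d+R/20-mR .
$$
Note that $w_0=1$, $r_0\le\lambda_0\le2d$, $r_{t+1}\ge r_t^{2/3}$ and
$\sum_t1/r_t\le2^{-20}$. We define
$$
\mathcal A=\Big\{\alpha:\ d\le\sum_tw_t\alpha_t\le d+\frac R{10},\quad
\alpha_t\ge\frac{r_t}2\ \text{ for all }t\Big\},
$$
so that (i) holds.

The sum $\sum_tw_t\pi_t$ has mean $d+R/20$ and variance at most $2d+2^{-20}R^2$. Also,
$\PP(\pi_t<r_t/2)\le4/r_t$. By Chebyshev's inequality, the event in (ii) fails with
probability at most $800d/R^2+404\cdot2^{-20}$, which is less than $1/2$ for large $d$.

On the event $\mathcal E$ in (iii), we have $\sum_{t,j}(w_t-j)\pi_{t,j}\le R/10$. Hence
$\sum_{j\le w_t/2}\pi_{t,j}\le r_t/5$, and so
$$
b_t:=\sum_{j>w_t/2}\pi_{t,j}\ge r_t/4\qquad\text{for all }t .
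$$
From now on, let $t$ be the smallest index with $\E b_t<r_t/8$, or $t=m$ if there is
none. In the first case we use Chebyshev's inequality, and in the second
$r_m\le2^{30}$, to get
\begin{equation}\label{bt}
\PP(b_t\ge r_t/4)\le2^{30}/r_t .
\end{equation}

Consider $W=\sum_{u<t}\sum_jj\,\pi_{u,j}$. Let $u<t$ and
$\frac1{2w_{u+1}}\le\theta\le\frac1{2w_u}$. For $w_u/2<j\le w_u$, we have
$1-\cos(2\pi j\theta)\ge8j^2\theta^2\ge r_{u+1}^2/(2r_u^2)$. As $\E b_u\ge r_u/8$,
$$
|\E e^{2\pi i\theta W}|\le\exp\Big\{-\sum_j\nu_{u,j}\big(1-\cos(2\pi j\theta)\big)\Big\}
\le\exp\Big\{-\frac{r_{u+1}^2}{16r_u}\Big\}\le e^{-r_u^{1/3}/16}.
$$
These intervals cover $[\frac1{2w_t},\frac12]$ if $t\ge1$. By Fourier inversion, for
every integer $k$,
$$
\PP(W=k)\le\frac1{w_t}+\frac1R\sum_{u<t}r_u\,e^{-r_u^{1/3}/16}\le\frac C{w_t},
$$
and this is trivially true for $t=0$. Conditioning on the $\pi_{u,j}$ with $u\ge t$ and
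using \eqref{bt}, we obtain $\PP(\mathcal E)\le C/(r_tw_t)=C/R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $\eta>0$ and $n_t=\lceil\lambda_t/\eta\rceil$. As $\eta\to0$,
\begin{equation}\label{value}
e^{-\eta\sum_tn_t}\sum_{\alpha\in\mathcal A}\prod_t\binom{n_t}{\alpha_t}\eta^{\alpha_t}
\ \longrightarrow\ \PP\{(\pi_t)_t\in\mathcal A\}\ge\frac12 .
\end{equation}
Fix $\eta$ such that the left-hand side exceeds $1/3$. Let $n=\sum_tn_tw_t$, and
partition $[n]$ into blocks $J$, of which $n_t$ have type $t$ and size $w_t$. For a set
$F$ of blocks, let $\alpha(F)$ be the vector which counts its members by type.

Take a prime $\ell$ and an integer $N$, and let $X_i=(X_{i,1},\ldots,X_{i,N})$ be
uniform on $\{0,1\}^N$. Define
$$
\xi_J=\one\Big\{\sum_{l=1}^N\prod_{i\in J}X_{i,l}\equiv0\bmod\ell\Big\},\qquad
f=\sum_{F:\,\alpha(F)\in\mathcal A}\eta^{|F|}\prod_{J\in F}\Big(\xi_J-\frac1\ell\Big),
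$$
and put $p=\eta^{-1}\log\ell$. We shall let first $N\to\infty$ and then
$\ell\to\infty$.

For $a\in\{0,1,2\}^J$, let $\xi_{J,a}$ be the value of $\xi_J$ when the $i$-th argument
is $X_i$, $X_i'$ or $X_i''$ according to $a_i=0,1,2$. Let $|a|$ be the number of
non-zero entries of $a$. For fixed $J$, the $3^{|J|}$ sums defining the $\xi_{J,a}$ form
the position at time $N$ of a random walk on $(\mathbb Z/\ell\mathbb Z)^{3^{|J|}}$. With
positive probability, its increment equals $0$ or any given standard basis vector. So
the walk is irreducible and aperiodic. Hence, as $N\to\infty$, the $\xi_{J,a}$ converge
jointly in law to independent Bernoulli variables with mean $1/\ell$.

In particular, for $i\in J$,
$$
\|\E_i(\xi_J-1/\ell)\|_2^2=\E\big[(\xi_J-1/\ell)\,T_i'(\xi_J-1/\ell)\big]\to0 .
$$
By (i), the blocks of each summand of $f$ cover at least $d$ coordinates. Thus, if
$|S|<d$, one of them is integrated out in $f_S$. It follows that $f-R_df\to0$ in $L^2$,
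and by uniform boundedness also in $L^p$. Moreover, expanding the differences in
\eqref{VU} gives
$$
U_df=\sum_{F:\,\alpha(F)\in\mathcal A}\eta^{|F|}
\sum_{(a_J)_{J\in F}:\ \sum_J|a_J|=d}\pm\prod_{J\in F}\Big(\xi_{J,a_J}-\frac1\ell\Big).
$$

Thus $f$ and $U_df$ are polynomials in a fixed number of variables $\xi_{J,a}$. Let
$\Pi_1$ and $\Pi_2$ be the polynomials obtained from them by deleting the terms
$1/\ell$. Under the Bernoulli law, a configuration $\omega\in\{0,1\}^{\{(J,a)\}}$ with
$|\omega|$ ones satisfies $\PP(\omega)^{1/p}\to e^{-\eta|\omega|}$ as $\ell\to\infty$.
Therefore, in the iterated limit,
$$
\|R_df\|_p\to\max_\omega e^{-\eta|\omega|}|\Pi_1(\omega)|,\qquad
\|U_df\|_p\to\max_\omega e^{-\eta|\omega|}|\Pi_2(\omega)| .
$$
If $\omega_{J,a}=1$ exactly for $a=0$, then $e^{-\eta|\omega|}\Pi_1(\omega)$ is the
left-hand side of \eqref{value}. So the first maximum exceeds $1/3$.

For any $\omega$, let $n_{t,j}$ be the number of pairs $(J,a)$ with $J$ of type $t$,
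$|a|=j$ and $\omega_{J,a}=1$. Counting the non-zero monomials of $\Pi_2$, we get
$$
e^{-\eta|\omega|}|\Pi_2(\omega)|\le\sum_{(\alpha_{t,j})}\ \prod_{t,j}
e^{-\eta n_{t,j}}\,\frac{(\eta n_{t,j})^{\alpha_{t,j}}}{\alpha_{t,j}!},
$$
where the sum runs over all arrays with $(\sum_j\alpha_{t,j})_t\in\mathcal A$ and
$\sum_{t,j}j\alpha_{t,j}=d$. This is the probability in (iii) with
$\nu_{t,j}=\eta n_{t,j}$. So the second maximum is at most $C\log\log d/d$, and the
theorem follows by taking $\ell$, and then $N$, large enough.
\end{proof}

\section{Functions with bounded differences: Proofs}

We use Bonami's inequality \cite{B}: a homogeneous multilinear polynomial $Y$ of degree
$k$ in random signs satisfies $\|Y\|_m\le(\frac{m-1}{p-1})^{k/2}\|Y\|_p$ for
$m\ge p>1$.

\begin{proof}[Proof of Corollary \ref{chaos}]
Suppose that $|\partial_Ig|\le2^kb_I(X)$ a.s.\ for all $|I|=k$. Interchanging $X_i'$ and
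$X_i''$ changes the sign of $\partial_Ig$ for $I\ni i$ and leaves the other terms
unchanged. Hence $U_kg$ has the same law as $\sum_I\eps_I\partial_Ig$. Let $m$ be the
even integer in $[p,p+2)$. The $m$-th moment of a Rademacher chaos is a polynomial in
its coefficients with non-negative coefficients. Therefore
$$
\Big\|\sum_I\eps_I\partial_Ig\Big\|_{L^p(\eps)}
\le2^k\Big\|\sum_Ib_I\eps_I\Big\|_{L^m(\eps)}
\le(2\sqrt3)^k\Big\|\sum_Ib_I\eps_I\Big\|_{L^p(\eps)},
$$
and so $\|U_kg\|_p\le(2\sqrt3)^k\|\sum_Ib_I(X)\eps_I\|_p$.

Taking $g=f$, $k=d$ and applying \eqref{mainU} gives the first bound in \eqref{dom}.
For the second, note that $\|f_k\|_p=\|V_kf_k\|_p\le\|U_kf_k\|_p$. For $|I|=k$, the
function $\partial_If_k=\E_{I^c}\partial_If$ is bounded by $2^k\,\E\,\h_If$. Finally,
\eqref{HSbound} follows from Bonami's inequality, since
$|\h^{(d)}f|_\HS^2=d!\sum_{|I|=d}(\h_If)^2$ and $d!\ge(d/e)^d$.
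\end{proof}

\begin{proof}[Proof of Corollary \ref{tails}]
By \cite{L2}, for $p\ge2$, the $L^p$-norm of a decoupled Gaussian chaos of order $k$
with coefficients $A$ is at most $C_k\sum_{\mathcal J}p^{|\mathcal J|/2}\|A\|_{\mathcal J}$.
By decoupling (\cite{DG}, Theorem 3.1.1) and the contraction principle, the same holds
for the Rademacher chaos with symmetric coefficients $A$ vanishing on the diagonals.
Applying this in \eqref{dom}, conditionally on $X$, we obtain
$$
\|R_df\|_p\le C_d\sum_{\mathcal J}p^{|\mathcal J|/2}\sigma_{d,\mathcal J},\qquad
\|f_k\|_p\le C_k\sum_{\mathcal J}p^{|\mathcal J|/2}\sigma_{k,\mathcal J}\quad(k<d).
$$
Now use $f-\E f=f_1+\ldots+f_{d-1}+R_df$ and $\PP(|Y|>e\|Y\|_p)\le e^{-p}$, taking for
$p$ the absolute value of the exponent in the respective claim. If this number is less
than $2$, the claim is trivial.
\end{proof}

For Theorem \ref{optimal}, we use the following result of Boucheron, Lugosi and Massart
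\cite{BLM}. If $Y=Y(X)$ is bounded and $\sum_i(Y-T_i'Y)_+^2\le v$ a.s., then
\begin{equation}\label{BLM}
\PP(Y>\E Y+t)\le e^{-t^2/(4v)},\qquad t>0 .
\end{equation}
The one-sided estimate for the differences of operator norms below is taken from
\cite{GSS}. Instead of iterating it, we combine all orders into a single function.

\begin{proof}[Proof of Theorem \ref{optimal}]
Put $H_0=|f|$ and $H_k=\h^{(k)}f$ for $k\ge1$. Let $g_0=|f|$, $g_k=|H_k|_\Op$ for
$0<k<d$, and $g_d=1$. Denote by $H_{k+1}(i)$ the slice of $H_{k+1}$ with first index
$i$, which does not depend on $X_i$. By the triangle inequality, a.s.\ and entrywise,
$$
|H_k-T_i'H_k|\le2H_{k+1}(i).
$$
For $k<d$, choose a product $z$ of $k$ unit vectors with non-negative entries, depending
on $X$, such that $g_k=\langle H_k,z\rangle$. With $b_{k,i}=\langle H_{k+1}(i),z\rangle$,
we then have a.s.
$$
g_k-T_i'g_k\le2b_{k,i},\qquad\sum_ib_{k,i}^2\le g_{k+1}^2,\qquad
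0\le b_{k,i}\le T_i'g_{k+1}.
$$
For $\lambda>0$, consider
$$
\Phi=\sum_{k=0}^d(2/\lambda)^kg_k,\qquad
\beta_i=\lambda\sum_{k=0}^{d-1}(2/\lambda)^{k+1}b_{k,i}.
$$
The previous relations give $\Phi-T_i'\Phi\le\beta_i$,
$\sum_i\beta_i^2\le\lambda^2\Phi^2$ and $\beta_i\le\lambda\,T_i'\Phi$. In particular,
$\Phi\le(1+\lambda)T_i'\Phi$, and hence
$$
\log\Phi-T_i'\log\Phi\le\frac{\beta_i}{T_i'\Phi}\le(1+\lambda)\,\frac{\beta_i}\Phi .
$$
So \eqref{BLM} applies to $\log\Phi$ with $v=\lambda^2(1+\lambda)^2$. As $|f|\le\Phi$
and $\E\log\Phi\le\log\E\Phi$,
\begin{equation}\label{Phi}
\PP\big(|f|>e^{\lambda(1+\lambda)u}\,\E\Phi\big)\le e^{-u^2/4},\qquad u>0 .
\end{equation}
Here $\E g_k\le1$ for $k\ge1$. Moreover, Theorem \ref{main} with $p=d=1$ gives
$\E g_0\le C\|U_1f\|_1\le2C\,\E|\h^{(1)}f|_\Op\le2C$.

Put $Z=d((1+|f|)^{1/d}-1)$. If $1\le u\le d$, take $\lambda=4$. Then $\E\Phi\le C$, and
outside the event in \eqref{Phi} we have $1+|f|\le e^{Cu}$, so that $Z\le e^Cu$. If
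$u\ge d$, take $\lambda=d/u$. Then $\E\Phi\le C(2u/d)^d$, and outside that event
$1+|f|\le(Cu/d)^d$, so that $Z\le Cu$. Altogether, $\PP(Z>Cu)\le e^{-u^2/4}$ for all
$u\ge1$, which proves \eqref{opt}.

For the converse, let $k=\min(d,\lceil u\rceil)$ and $f=n^{-k/2}\sum_{|I|=k}\eps_I$. On
the cube, $\h_If=|\D_If|$. Hence
$\E|\h^{(j)}f|_\HS^2=j!\binom kj\E f^2\le1$ for $j\le k$, while $\h^{(j)}f=0$ for $j>k$.
Since $\h^{(d)}f$ is not random, \eqref{BGScond} holds.

As $n\to\infty$, $f$ converges in law to $\mathrm{He}_k(\zeta)/k!$, where $\zeta$ is
standard normal and $\mathrm{He}_k$ is the monic Hermite polynomial. The zeros of
$\mathrm{He}_k$ are real and at most $2\sqrt k\le6u$. So, on $\{\zeta>12u\}$,
$$
\frac{\mathrm{He}_k(\zeta)}{k!}\ge\Big(\frac{6u}k\Big)^k>\Big(1+\frac ud\Big)^d .
$$
Indeed, the middle term is at least $3^u$ if $k=\lceil u\rceil$, and otherwise $k=d<u$.
Thus $\PP(Z\ge u)\ge\frac12\,\PP(\zeta>12u)\ge e^{-Cu^2}$ for large $n$.
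\end{proof}

\begin{thebibliography}{99}

\bibitem{A} R. Adamczak, Moment inequalities for $U$-statistics,
\emph{Ann. Probab.} 34 (2006), 2288--2314.

\bibitem{AL} R. Adamczak, R. Lata{\l}a, Tail and moment estimates for chaoses generated
by symmetric random variables with logarithmically concave tails,
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 48 (2012), 1103--1136.

\bibitem{AW} R. Adamczak, P. Wolff, Concentration inequalities for non-Lipschitz
functions with bounded derivatives of higher order,
\emph{Probab. Theory Related Fields} 162 (2015), 531--586.

\bibitem{BGS} S. G. Bobkov, F. G\"otze, H. Sambale, Higher order concentration of
measure, \emph{Commun. Contemp. Math.} 21 (2019); arXiv:1709.06838.

\bibitem{B} A. Bonami, \'Etude des coefficients de Fourier des fonctions de $L^p(G)$,
\emph{Ann. Inst. Fourier} 20 (1970), 335--402.

\bibitem{BBLM} S. Boucheron, O. Bousquet, G. Lugosi, P. Massart, Moment inequalities for
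functions of independent random variables, \emph{Ann. Probab.} 33 (2005), 514--560.

\bibitem{BLM} S. Boucheron, G. Lugosi, P. Massart, Concentration inequalities using the
entropy method, \emph{Ann. Probab.} 31 (2003), 1583--1614.

\bibitem{DG} V. H. de la Pe\~na, E. Gin\'e, \emph{Decoupling: From Dependence to
Independence}, Springer, 1999.

\bibitem{E} A. Eskenazis, Some geometric applications of the discrete heat flow,
arXiv:2310.01868.

\bibitem{EI} A. Eskenazis, P. Ivanisvili, Polynomial inequalities on the Hamming cube,
\emph{Probab. Theory Related Fields} 178 (2020), 235--287.

\bibitem{GLZ} E. Gin\'e, R. Lata{\l}a, J. Zinn, Exponential and moment inequalities for
$U$-statistics, in: \emph{High Dimensional Probability II}, Birkh\"auser, 2000, 13--38.

\bibitem{G} M. Gordin, Vector-valued concentration inequalities on the biased discrete
cube, arXiv:2410.09607.

\bibitem{GSS} F. G\"otze, H. Sambale, A. Sinulis, Concentration inequalities for bounded
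functionals via log-Sobolev-type inequalities, \emph{J. Theoret. Probab.} 34 (2021),
1623--1652.

\bibitem{H} P. Hitczenko, On a domination of sums of random variables by sums of
conditionally independent ones, \emph{Ann. Probab.} 22 (1994), 453--468.

\bibitem{HN} T. Hyt\"onen, A. Naor, Pisier's inequality revisited,
\emph{Studia Math.} 215 (2013), 221--235.

\bibitem{IHV} P. Ivanisvili, R. van Handel, A. Volberg, Rademacher type and Enflo type
coincide, \emph{Ann. of Math.} 192 (2020), 665--678.

\bibitem{IT} K. G. Ivanov, V. Totik, Fast decreasing polynomials,
\emph{Constr. Approx.} 6 (1990), 1--20.

\bibitem{L1} R. Lata{\l}a, Estimation of moments of sums of independent real random
variables, \emph{Ann. Probab.} 25 (1997), 1502--1513.

\bibitem{L2} R. Lata{\l}a, Estimates of moments and tails of Gaussian chaoses,
\emph{Ann. Probab.} 34 (2006), 2315--2331.

\bibitem{LO} R. Lata{\l}a, K. Oleszkiewicz, Between Sobolev and Poincar\'e, in:
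\emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 1745, Springer,
2000, 147--168.

\bibitem{Me} R. Meller, Moment estimates for chaoses with regular moment growth,
arXiv:2610.05829.

\bibitem{P} G. Pisier, Probabilistic methods in the geometry of Banach spaces, in:
\emph{Probability and Analysis}, Lecture Notes in Math. 1206, Springer, 1986, 167--241.

\bibitem{T} M. Talagrand, Isoperimetry, logarithmic Sobolev inequalities on the discrete
cube, and Margulis' graph connectivity theorem, \emph{Geom. Funct. Anal.} 3 (1993),
295--314.

\bibitem{W} R. Wagner, Notes on an inequality by Pisier for functions on the discrete
cube, in: \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 1745,
Springer, 2000, 263--268.

\end{thebibliography}

\end{document}
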